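\documentclass[preprint,eqsecnum,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ta}{\langle\tau\rangle}
\newcommand{\tb}{\langle\bar\tau\rangle}
\begin{document}

\title{Nonlinear late-time tails of the self-gravitating Yang-Mills field
outside a spherical black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the late-time behavior of black hole solutions of the
spherically symmetric, purely magnetic SU(2) Einstein-Yang-Mills equations,
keeping the full self-interaction and back reaction. The energy outside the
hole is assumed small, but the amplitude of the field need not be. We prove
that the exterior settles down to a Schwarzschild spacetime and that the
Yang-Mills field has the tails $Kr^2t^{-4}$ at timelike infinity,
$K/(4u^2)$ at null infinity and $4M_f^2Kv^{-4}$ along the horizon, where
$M_f$ is the final mass. The amplitude $K$ is given by an exact formula in
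terms of the field at null infinity, and is nonzero for an open and dense set
of data. For weak, compactly supported data it is cubic in the field and again
generically nonzero. We also show that on the nonextremal
Reissner-Nordstr\"om background every compactly supported linear perturbation
either grows exponentially or vanishes after a finite advanced time.
\end{abstract}

\maketitle

\section{Introduction}

A field left outside a newly formed black hole is partly absorbed and partly
radiated, and what remains decays as a power of time. Price \cite{Price}
found the exponents for linear fields on the Schwarzschild background, and
Gundlach, Price and Pullin \cite{GPP} extended the analysis to null infinity
and the horizon. For the self-gravitating spherical scalar field, Dafermos and
Rodnianski \cite{DR} proved Price's law as an upper bound, and Gautam
\cite{Gautam} obtained the precise tails.

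The Yang-Mills (YM) field was considered by Cai and Wang \cite{CW}. From the
linearized Einstein-Yang-Mills equations they obtained the tails $t^{-5}$,
$u^{-3}$ and $v^{-5}$ on the Schwarzschild background, and slower, oscillating
tails on the Reissner-Nordstr\"om background. Bizo\'n, Chmaj and Rostworowski
\cite{BCR} then observed that linearization misses the leading term. They
found a $t^{-4}$ tail in flat spacetime at third order of perturbation theory.
They gave heuristic and numerical evidence for the same rate on a fixed
Schwarzschild background, and left its amplitude there open. The exponents
$4$ at finite radius and $2$ at null infinity have since been seen numerically
for a test field \cite{Zen} and for the coupled system \cite{PA}; see also
\cite{RM}. Bizo\'n and Kahl \cite{BK} derived heuristically a self-similar
profile that joins the two regimes.

Less has been proved. Ghanem and H\"afner \cite{GH} established decay, at a
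nonsharp rate, for small-energy YM fields on a fixed Schwarzschild background.
Luk and Oh \cite{LO} showed for a large class of nonlinear wave equations on
dynamical backgrounds that, if suitable weak decay bounds are assumed, the
tail is fixed by the limit of a higher radiation field at null infinity; see
also Gajic and Kehrberger \cite{GK}. For the coupled spherical system there
are extension principles \cite{LW} and a trapped-surface formation theorem
\cite{AMY}. We know of no proof that its black hole solutions relax to the
Schwarzschild spacetime, or of their tails.

In this paper we prove both, under hypotheses on the initial data alone. Let
$w$ be the YM amplitude, and let $\tau$ be a time function which is an
advanced time near the hole and a retarded time far from it. If the energy
outside a marginally trapped sphere is small, we show that
\begin{equation}
\label{main}
w-1=\big[K+o(1)\big]\frac{r^2}{\tau^2(\tau+2r)^2},\qquad \tau\to\infty,
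\end{equation}
uniformly from the horizon to null infinity. We give $K$ exactly and prove
that it is generically nonzero. The constant $K$ is proportional to the final
value of a Newman-Penrose quantity \cite{NP}. The idea that such a quantity
governs the tail is taken from \cite{AAG,LO}.

The paper is organized as follows. Section II contains the field equations and
our assumptions. In Sec.~III we prove global existence and decay of the
energy, and in Sec.~IV we improve this to the sharp decay rate. The tails and
their amplitude are obtained in Sec.~V. Section VI treats the
Reissner-Nordstr\"om background, and Sec.~VII gives our conclusions.

\section{Einstein-Yang-Mills equations on null slices}

We use the action and the magnetic ansatz of \cite{CW},
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,
[{\cal R}-{\cal F}_{\mu\nu}{\cal F}^{\mu\nu}],\qquad
{\cal A}=w\tau_1d\theta+(\cot\theta\,\tau_3+w\tau_2)\sin\theta\,d\varphi,
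\end{equation}
and write
\[
\phi=w-1,\qquad W=\tfrac14(1-w^2)^2,\qquad U=\frac{dW}{dw}=w(w^2-1).
\]
Fix a mass $M>0$ and a radius $R$, where $R/M$ is a large numerical constant
chosen in Sec.~III. The slice $\tau={\rm const}$ consists of the two future
null cones issuing from a sphere of radius $R$. We set $\sigma=-1$ in the
{\it inner region} $2M\le r\le R$ and $\sigma=+1$ in the {\it outer region}
$r\ge R$. The metric is
\begin{equation}
ds^2=-e^{2\delta}Nd\tau^2-2\sigma e^{\delta}d\tau dr+r^2d\Omega^2,
\qquad N=1-\frac{2m}r,\qquad \delta(\tau,R)=0.
\end{equation}
Dots and primes denote $\partial_\tau$ and $\partial_r$. With
$f=e^\delta N$ and $a=e^{-\delta}\dot w$, the Einstein equations are
\begin{equation}
\label{ein}
\delta'=\frac{2w'^2}r,\qquad m'=Nw'^2+\frac{2W}{r^2},\qquad
\dot m=2e^\delta a\,(Nw'-\sigma a),
\end{equation}
and the YM equation is
\begin{equation}
\label{ym}
2\sigma\dot w'-(fw')'+\frac{e^\delta U}{r^2}=0.
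\end{equation}
From (\ref{ein}) we have
\begin{equation}
\label{fp}
f'=e^\delta\Big(\frac{2m}{r^2}-\frac{4W}{r^3}\Big).
\end{equation}
At $r=R$ the functions $w$ and $m$ and the normal derivative $Nw'-\sigma a$
are continuous. In terms of the one-sided derivatives $w'_\pm$ this gives
\begin{equation}
\label{match}
\dot w=\tfrac12N(w'_+-w'_-),\qquad
\dot m=\tfrac12N^2(w_+'^2-w_-'^2)\qquad (r=R).
\end{equation}

In the outer region we introduce
\[
\psi=r^2w',\qquad Z=\psi'/r^2,\qquad D=2\partial_\tau-f\partial_r .
\]
The vector $D$ is tangent to the ingoing light rays. Equation (\ref{ym})
becomes
\begin{equation}
\label{psi}
D\psi=\gamma\psi-e^\delta U,\qquad \gamma=f'-2f/r .
\end{equation}
Differentiation gives $DZ=2f'Z+r^{-2}[\gamma'\psi-(e^\delta U)']$. By
(\ref{ein}) and (\ref{fp}),
\begin{align*}
r^2e^{-\delta}\gamma'&=2-\frac{12m}r+\frac{24W}{r^2}-\frac{4Uw'}r
 +2w'^2\Big(1-\frac{4W}{r^2}\Big),\\
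r^2e^{-\delta}(e^\delta U)'&=\Big(3w^2-1+\frac{2Uw'}r\Big)\psi .
\end{align*}
Hence
\begin{gather}
\label{Z}
DZ=2f'Z+e^\delta r^{-4}G\psi,\\
\label{G}
G=3(1-w^2)-\frac{12m}r+\frac{24W}{r^2}-\frac{6Uw'}r
 +2w'^2\Big(1-\frac{4W}{r^2}\Big).
\end{gather}
An equivalent equation for $rw''$ appears in \cite{LW}. For a linear field in
flat spacetime $DZ=0$, so $Z$ measures the ingoing radiation and $G$ the
backscattering.

The initial data consist of a continuous function $w(0,r)$, $r\ge2M$, which is
smooth as a function of $1/r$ on each of the intervals $[0,1/R]$ and
$[1/R,1/2M]$. We take $m(0,2M)=M$, so that the innermost sphere is marginally
trapped. We denote by $\|\phi(\tau)\|$ the $C^2$ norm in $1/r$ on these two
intervals. It is equivalent to
\[
\sup_{\rm inner}(|\phi|+|\phi'|+|\phi''|)+\sup_{\rm outer}(|\psi|+r^4|Z|).
\]
Our only smallness assumption is
\begin{equation}
\label{hyp}
E(0)<\epsilon,\qquad
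E(\tau)=\int_{2M}^\infty\Big(w'^2+\frac W{r^2}\Big)dr,
\end{equation}
where $\epsilon>0$ depends only on $M$. In the inner region $w$ is then within
$O(E^{1/2})$ of one of the vacua $\pm1$. By the symmetry $w\to-w$ we take it
to be $+1$. Far from the hole $\phi$ may be large, since a profile $g(r/L)$ of
any height, with $g=0$ near the origin, has $E=O(1/L)$. In particular, $w$ may
initially tend to the other vacuum, or to the magnetically charged value $0$.

Let $\mu(\tau)=m(\tau,2M)$. By (\ref{ein}),
\begin{equation}
\label{mu}
\dot\mu\ge-\tfrac12e^\delta N^2w'^2\big|_{r=2M}.
\end{equation}
Since $N=1-\mu/M$ there and vanishes initially, it follows that
$N(\tau,2M)\le0$ at all times. No light ray enters our domain through $r=2M$.

Local existence and uniqueness are standard. Equations (\ref{ym}) and
(\ref{psi}) are transport equations for $w'$ in the inner region and for
$\psi$ in the outer region. They are regular in $1/r$ and need no boundary
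conditions. The functions $w$, $m$ and $\delta$ are recovered from
(\ref{match}) and radial integration, and Picard iteration along the rays
gives a smooth solution. Higher derivatives obey linear transport equations.
The solution therefore continues as long as $w$, $w'$, $\psi$, $m$ and
$1/N(\tau,R)$ remain bounded.

\section{Decay of the energy}

We use a Morawetz multiplier vanishing at the photon sphere \cite{BS,GH},
together with the red-shift and $r^p$ estimates of Dafermos and Rodnianski
\cite{DRred,DRrp}. In this section $C$, $c>0$ and the constants in $O(\cdot)$
and $\lesssim$ depend only on $M$.

We need three exact identities. Multiplying (\ref{ym}) by $h(r)w'$ and using
(\ref{ein}) and (\ref{fp}), we get
\begin{equation}
\label{idA}
\sigma\partial_\tau(hw'^2)
+\Big[he^\delta\Big(\frac W{r^2}-\frac N2w'^2\Big)\Big]'
+e^\delta\Big[\Big(\frac{h'N}2-\frac{hm}{r^2}\Big)w'^2
-\Big(\frac h{r^2}\Big)'W\Big]=0 .
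\end{equation}
In the inner region put $b=a+N\phi'$. Multiplying (\ref{ym}) by $q(r)\phi$
gives
\begin{multline}
\label{idB}
\partial_\tau\big(\tfrac12q'\phi^2-q\phi\phi'\big)
+\big(\tfrac12q'f\phi^2-qe^\delta\phi b\big)'\\
+qe^\delta\Big(2a\phi'+N\phi'^2+\frac{\phi U}{r^2}\Big)
-\tfrac12(q'f)'\phi^2=0 .
\end{multline}
There we also have $\dot m=2e^\delta ab$, so for any $F(r)$
\begin{equation}
\label{idC}
\partial_\tau(\tfrac12Fm')-(\tfrac12F\dot m)'+e^\delta F'ab=0 .
\end{equation}

Suppose that $E\le\eta^2$ and $|\mu-M|\le\eta^2$ up to some time, with $\eta$
small. The radial equations (\ref{ein}) give $|\delta|+|m-\mu|\lesssim E$.
Thus $\delta$, $m-M$ and $N-N_0$ are $O(\eta^2)$, where $N_0=1-2M/r$, and
$\phi=O(\eta)$ in the inner region. For an interval $[t_1,t_2]$ in this range
of $\tau$, let $\Delta$ denote the increment over the interval, and put
\begin{gather*}
B=\int_{t_1}^{t_2}\!\!\int_{2M}^R(a^2+\phi'^2+\phi^2)\,dr\,d\tau,\qquad
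B_H=\int_{t_1}^{t_2}(|N|\phi'^2+\phi^2)\big|_{r=2M}\,d\tau,\\
Q=E(t_1)+\eta\,[E(t_2)+B+B_H].
\end{gather*}

(1) {\it Mass balance}. In the outer region
$\dot m\le\frac12e^\delta N^2w'^2$, so the Bondi mass $M_B=m(\tau,\infty)$
does not increase. By (\ref{mu}), $\Delta\mu\ge-C\eta B_H$. In terms of the
degenerate energy $E_d=\int_{2M}^\infty(N_0w'^2+2W/r^2)dr\ge0$, we have
\[
M_B-\mu=E_d+O(\eta E),\qquad |m-\mu|\le E_d+C\eta E .
\]
It follows that $E_d(t_2)+\Delta\mu\le CQ$, and then that
\begin{equation}
\label{bal}
E_d(t_2)+\sup_r|\Delta m|\lesssim Q .
\end{equation}

(2) {\it Integrated decay}. We add (\ref{idA})--(\ref{idC}) in the inner
region, with
\[
F=1-3M/r,\qquad h=FN_0,\qquad q=\tfrac12\chi(r/R)N_0F' .
\]
Here $0\le\chi\le1$ is smooth, $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on
$[\frac34,\infty)$. Up to an error $O(\eta)(a^2+\phi'^2+\phi^2)$, the terms
which are not total derivatives add up to
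\begin{gather}
\label{bulk}
\tfrac12F'\big[(1-\chi)a^2+(1+\chi)b^2\big]+P\phi^2,\\
P=\frac{2F^2}{r^3}-(1-\chi)\frac{N_0F'}{r^2}-\frac12(N_0q')' .\nonumber
\end{gather}
Where $\chi=1$ we find, with $z=M/r\le\frac12$,
\[
8r^3P=16-132z+384z^2-360z^3=1+3(1-2z)(5-34z+60z^2)\ge1,
\]
because the quadratic factor has no real root. For $r\ge R/2$ we have
$r^3P=2+O(M/R)$. Hence $P>0$ on $[2M,R]$ if $R/M$ is large.

We turn to the boundary terms. Since $h$ and $q$ contain the factor $N_0$, the
terms on $\tau=t_1,t_2$ are $O(E_d+\eta E)$, which is $O(Q)$. The flux at
$r=2M$ is $-\frac12F\dot\mu+\frac12q'f\phi^2$, whose integral is $O(Q)$ by
(\ref{bal}) and $f=O(\eta)$. By (\ref{match}), minus the flux at $r=R$ equals
\begin{equation}
\label{flux}
F\Big(\frac12-\frac{N_0}N\Big)\dot m
+FN_0\Big(\frac N2w_+'^2-\frac W{R^2}\Big).
\end{equation}
The first term is the time derivative of a smooth function of $m(\tau,R)$, so
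its integral is $O(Q)$. For the second we integrate (\ref{idA}) over the outer
region with $h=F$. If $R/M$ is large, both
\[
\frac{F'N}2-\frac{Fm}{r^2}=\frac{3MN-2Fm}{2r^2}\quad\text{and}\quad
-\Big(\frac F{r^2}\Big)'=\frac{2r-9M}{r^4}
\]
are positive there. The integral of the second term in (\ref{flux}) is
therefore at most $CE(t_1)$. We conclude that
\begin{equation}
\label{mor}
\int_{t_1}^{t_2}\!\!\int_{2M}^R\phi^2\,dr\,d\tau\lesssim Q .
\end{equation}

(3) {\it Red shift}. Take $h=r-R$ in (\ref{idA}) in the inner region. The
coefficient $N/2+(R-r)m/r^2$ has a positive lower bound. The flux at $R$
vanishes, and the flux at $2M$ controls $B_H$ because $N\le0$ there. With
(\ref{mor}) we obtain
\[
\int_{2M}^R(R-r)\phi'^2dr\Big|_{t_2}
+\int_{t_1}^{t_2}\!\!\int_{2M}^R\phi'^2dr\,d\tau+B_H\lesssim Q .
\]
The integral of $a^2$ is then bounded by means of
$\dot m\ge e^\delta(a^2-N^2\phi'^2)$ and (\ref{bal}). Altogether
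$E(t_2)+B+B_H\lesssim Q$. For small $\eta$ this gives
\begin{equation}
\label{en}
E(t_2)+B+B_H+|\Delta\mu|\lesssim E(t_1).
\end{equation}
We fix $\eta$ and take $\epsilon\ll\eta^2$. Then (\ref{en}) improves the
assumed bounds on $E$ and $\mu$. By continuity they hold as long as the
solution exists.

(4) {\it Weighted energies}. Let $E_0=E$ and
$E_p=E+\int_R^\infty r^pw'^2dr$ for $p=1,2$. Take $h=r^p$ in (\ref{idA}) in
the outer region. The last bracket is at least
$\frac14r^{p-1}w'^2+(2-p)r^{p-3}W$, and the flux at infinity is nonnegative.
The only unfavorable term is $\int W|_{r=R}\,d\tau\lesssim B$. Adding
(\ref{en}), first for $p=1$ and then for $p=2$, we get
\begin{equation}
\label{rp}
E_p(t_2)+\int_{t_1}^{t_2}E_{p-1}\,d\tau\lesssim E_p(t_1).
\end{equation}
Consequently $\tau E_1(\tau)\lesssim E_2(0)$ and
$\tau E(\tau)\lesssim E_1(\tau/2)$. With the notation $\ta=\tau+R$,
\begin{equation}
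\label{dec}
E(\tau)\lesssim E_2(0)\ta^{-2}.
\end{equation}
Splitting $\int|w'|dr$ at any radius $\ell\ge R$, we also have
\begin{equation}
\label{sob}
\sup_r|\phi|\lesssim(\ell E)^{1/2}+(E_2/\ell)^{1/2}.
\end{equation}
Thus $w$, $m$ and $\delta$ stay bounded. By (\ref{fp}), the transport
equations for $w'$ and $\psi$ have bounded coefficients, so the solution exists
for all $\tau\ge0$. By (\ref{en}), $\mu$ has a limit $M_f$, with
$0\le M_f-M\lesssim\epsilon$. Taking $\ell=\ta$ we arrive at
\begin{equation}
\label{weak}
\phi^2\lesssim E_2(0)\ta^{-1},\qquad
|\delta|+|m-M_f|\lesssim E_2(0)\ta^{-2}.
\end{equation}
The exterior therefore converges to the Schwarzschild spacetime of mass $M_f$.
We write $N_f=1-2M_f/r$.

We shall also need these estimates for the linear equation
\begin{equation}
\label{lin}
2\sigma\dot\phi'-(N_f\phi')'+2\phi/r^2=0,
\end{equation}
with the first matching condition (\ref{match}). Set $\delta=0$, $N=N_f$,
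$W=\phi^2$ and $U=2\phi$. Then (\ref{idA}) and (\ref{idB}) hold with $m=M_f$.
In (\ref{idC}), (\ref{flux}) and the mass balance, replace $m$ by the function
whose derivatives are the right-hand sides in (\ref{ein}); it exists by
(\ref{lin}). The proof of (\ref{en})--(\ref{sob}) is otherwise unchanged and
needs no smallness of $\phi$. It applies whenever $\psi$ is bounded and the
first derivatives of $\phi$ are locally Lipschitz in each region.

\section{Sharp decay of the Yang-Mills field}

Let $\Lambda$ be any upper bound for $\|\phi(0)\|$. From now on constants may
depend on $M$ and $\Lambda$, but not otherwise on the solution.

(1) {\it Integration along light rays}. In the inner region $f'\ge c$ by
(\ref{fp}). Equation (\ref{ym}) reads
$(2\partial_\tau+f\partial_r+f')\phi'=O(\phi)$, and its characteristics, traced
backward, stay in the inner region. Hence $\phi'$ is bounded, and so is $f''$.
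One more differentiation gives
\begin{equation}
\label{damp}
(2\partial_\tau+f\partial_r+2f')\phi''=O(|\phi|+|\phi'|).
\end{equation}

In the outer region put $v=\tau+2r$ and $\rho=\min(r,\ta)$. Follow the ingoing
ray through $(\tau,r)$ backward until it meets the initial slice at radius
$r_*$. Its points $(\bar\tau,\bar r)$ satisfy $d\bar r/d\bar\tau=-f/2$. Since
$\frac12\le f\le2$ and $f=1+O(\bar r^{-1}+\tb^{-2})$, along the ray we have
\begin{equation}
\label{ray}
v/2\le\bar\tau+2\bar r\le2v,\qquad \bar\tau+2\bar r=v+O(\ln(v/M)).
\end{equation}
We divide the ray into a {\it near part} $\bar r<\tb$, where $\tb$ is
comparable to $v$, and a {\it far part} $\bar r\ge\tb$, where $\bar r$ is
comparable to $v$.

Integrating $Dw'=f'w'-e^\delta U/r^2$ with the help of (\ref{weak}), we get
\[
|w'|\lesssim v^{-2}+\int_r^{r_*}\tb^{-1/2}\bar r^{-2}d\bar r
\lesssim v^{-1/2}r^{-1}.
\]
Therefore (\ref{G}) gives
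\begin{equation}
\label{Gb}
G=3(1-w^2)+O(r^{-1})=-\frac{12M_f}r+O(\ta^{-1/2}),\qquad
|G|\lesssim\rho^{-1/2}.
\end{equation}
Equations (\ref{ym}), (\ref{match}), (\ref{psi}), (\ref{Z}) and (\ref{damp})
may now be read as a linear system, with bounded coefficients, for the
quantities that make up $\|\phi\|$. By Gronwall's inequality,
\begin{equation}
\label{gron}
\|\phi(\tau)\|\lesssim e^{C\tau}\|\phi(0)\| .
\end{equation}

By (\ref{fp}) and (\ref{weak}), $f'/f=N_f'/N_f+O(\ta^{-1}r^{-2})$. The
integrating factor of (\ref{Z}) along the ray is thus
\[
\exp\int_r^{\bar r}\frac{2f'}f=\Theta\,\frac{N_f(\bar r)^2}{N_f(r)^2},\qquad
\Theta=1+O(1/v),
\]
and we obtain
\begin{equation}
\label{rep}
N_f^2Z(\tau,r)=\Theta N_f^2Z\big|_{(0,r_*)}
+\int_r^{r_*}\Theta\,\frac{N_f^2\,G\psi}{N\bar r^4}\,d\bar r
\equiv Z_{\rm near}+Z_{\rm far}.
\end{equation}
Here $Z_{\rm near}$ is the integral over the near part. The remainder
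$Z_{\rm far}$ includes the initial term.

We measure the expected decay by the continuous function
\[
\alpha(\tau)=\ta^4\Big[\sup_{\rm inner}(|\phi|+|\phi'|)+|\psi(\tau,R)|\Big]
+\sup_{\rm outer}v^4|Z|,
\]
and let $A(\tau)$ be its maximum on $[0,\tau]$. Radial integration in the
outer region gives
\begin{equation}
\label{pt}
|\psi|\lesssim A(\tau)\rho^3\ta^{-4},\qquad
|\phi|\lesssim A(\tau)\rho^2\ta^{-4}.
\end{equation}
In the inner region (\ref{damp}) gives
$|\phi''|\lesssim(\|\phi(0)\|+A(\tau))\ta^{-4}$. By (\ref{Gb}) and (\ref{pt}),
the integrand of (\ref{rep}) is $O(A(\bar\tau)v^{-4}\bar r^{-3/2})$ on the near
part and $O(A(\bar\tau)v^{-4}\tb^{-3/2})$ on the far part. Hence
\begin{equation}
\label{nf}
v^4|Z_{\rm near}|\lesssim\frac{A(\tau)}{\sqrt r},\qquad
v^4|Z_{\rm far}|\lesssim\|\phi(0)\|
+\int_0^\tau\frac{A(\bar\tau)}{\tb^{3/2}}\,d\bar\tau .
\end{equation}

(2) {\it Response of the near zone}. We show next that $Z_{\rm far}$ determines
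the field at finite radius. The method, compactness followed by a Liouville
theorem, is borrowed from elliptic regularity theory \cite{Simon}.

Consider solutions $\phi_n$ with common $M$ and $\Lambda$, times
$T_n\to\infty$, and numbers $s_n>0$ such that
$[\|\phi_n(0)\|+A_n(T_n)]/s_n$ is bounded. For $\tau\le0$ define
\[
\tilde\phi_n(\tau,r)=s_n^{-1}T_n^4\,\phi_n(T_n+\tau,r),
\]
and rescale $\psi$, $Z$ and $Z_{\rm far}$ in the same way. We claim that, for a
constant $k$,
\begin{equation}
\label{claim}
\tilde Z_{{\rm far},n}\to6k\quad\Longrightarrow\quad
\tilde\phi_n\to kr^2,\quad\tilde\phi_n'\to2kr,\quad\tilde Z_n\to6k,
\end{equation}
where all limits are uniform on bounded sets of $(\tau,r)$.

It suffices to prove this along a subsequence of any given subsequence. We may
assume that the final masses converge, and we call the limit $M_f$. By the
bounds above, $\tilde\phi_n$, $\tilde\phi_n'$ and $\tilde\phi_n''$ are locally
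bounded in each region. By (\ref{ym}) and (\ref{match}), so are the time
derivatives of $\tilde\phi_n$ and $\tilde\phi'_n$. The Arzel\`a-Ascoli theorem
gives a subsequence along which $\tilde\phi_n$ and $\tilde\phi'_n$ converge.
The radial integral of (\ref{ym}), with (\ref{match}), shows that
$\partial_\tau\tilde\phi_n$ converges too.

The limit $\tilde\phi$ has locally Lipschitz first derivatives in each region.
By (\ref{weak}) it solves (\ref{lin}) and the matching condition for all
$\tau\le0$. Uniformly in $\tau$, the functions $\tilde\phi$ and $\tilde\phi'$
are bounded in the inner region, and $\tilde\psi=O(r^3)$ in the outer region.
In the rescaled near integral of (\ref{rep}), the ray and the integrand
converge uniformly on $\bar r\le L$, while the part $\bar r\ge L$ contributes
$O(L^{-1/2})$. Thus $\tilde Z_n$ converges locally uniformly, and by
(\ref{Gb}) its limit obeys
\begin{equation}
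\label{limit}
N_f^2\tilde Z=6k-12M_f\int_r^\infty\frac{N_f\tilde\psi}{\bar r^5}\,d\bar r .
\end{equation}
The integral runs along an ingoing ray of the Schwarzschild spacetime.

The function $kr^2$ is a static solution of (\ref{lin}). It also satisfies
(\ref{limit}), because
$24M_f\int_r^\infty N_f\bar r^{-2}d\bar r=6(1-N_f^2)$. Subtracting it, we may
assume $k=0$. If $\tilde\psi=O(r^\nu)$ uniformly in $\tau$, with $\nu<4$ and
$\nu\ne1$, then (\ref{limit}) gives $\tilde Z=O(r^{\nu-4})$, and so
$\tilde\psi=O(1+r^{\nu-1})$. Applying this with
$\nu=\frac72,\frac52,\frac32,\frac12$ shows that $\tilde\psi$ is bounded. The
energy $E_2$ of $\tilde\phi$ is therefore bounded on $\tau\le0$. The linear
version of (\ref{dec}), started at a time $t_1<\tau$, gives
$E(\tau)\le C(\tau-t_1)^{-2}$. Letting $t_1\to-\infty$ we find $\tilde\phi=0$.
This proves (\ref{claim}).

(3) {\it The uniform bound}. Suppose that $A(\tau)/\|\phi(0)\|$ is unbounded
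over all times and all nontrivial solutions with given $M$ and $\Lambda$. Then
there are solutions $\phi_n$ and times $T_n$ with
\[
s_n\equiv A_n(T_n)=\alpha_n(T_n)\ge n\|\phi_n(0)\| .
\]
By (\ref{gron}), $T_n\to\infty$ and $A_n(\bar\tau)/s_n\to0$ for each fixed
$\bar\tau$. Since $A_n(\bar\tau)/s_n\le1$ for $\bar\tau\le T_n$, dominated
convergence in (\ref{nf}) shows that $v^4Z_{{\rm far},n}/s_n\to0$ uniformly for
$\tau\le T_n$. We can therefore use (\ref{claim}) with $k=0$. For any $L\ge R$,
the radii $r\le L$ contribute $o(1)$ to $\alpha_n(T_n)/s_n$. By (\ref{nf}), the
radii $r\ge L$ contribute at most $o(1)+CL^{-1/2}$. For large $L$ this
contradicts $\alpha_n(T_n)/s_n=1$. Thus
\begin{equation}
\label{sharp}
A(\tau)\le C(M,\Lambda)\,\|\phi(0)\|\qquad\text{for all }\tau\ge0 .
\end{equation}

\section{Late-time tails for the Schwarzschild final state}

Near null infinity the field has the expansion
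\[
\phi=c_0+\frac{c_1}r+\frac{c_2}{r^2}+O(r^{-3}),
\]
so that $\psi\to-c_1$ and $r^4Z\to2c_2$. We regard the coefficients as
functions of the Bondi time $u=\int_0^\tau e^{\delta(\bar\tau,\infty)}d\bar\tau$.
By (\ref{weak}), $u=\tau+O(1)$. By (\ref{pt}) and (\ref{sharp}),
\begin{equation}
\label{cb}
|c_0|\lesssim\|\phi(0)\|\ta^{-2},\qquad |c_1|\lesssim\|\phi(0)\|\ta^{-1}.
\end{equation}
At $r=\infty$, Eq.~(\ref{psi}) reads $2\,dc_1/du=U$. Hence $c_1$ is determined
by the radiation field $c_0$:
\begin{equation}
\label{c1}
c_1(u)=-\frac12\int_u^\infty c_0(1+c_0)(2+c_0)\,d\bar u .
\end{equation}

We now evaluate $v^4Z_{\rm far}$ along any sequence of points of the outer
region with $\tau\to\infty$. Each fixed $\bar\tau$ eventually belongs to the
far part, and $v/\bar r\to2$ there by (\ref{ray}). The initial term in
(\ref{rep}) thus contributes $32c_2(0)$. In the integral we substitute
$|d\bar r|=\frac12e^\delta N|d\bar\tau|$. The integrand, multiplied by $v^4$,
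is $O(\tb^{-3/2})$, and by (\ref{Gb}) it tends to $24e^\delta c_0(2+c_0)c_1$.
By dominated convergence $v^4Z_{\rm far}\to6K$, uniformly in $r$, where
\begin{equation}
\label{K0}
K=\frac{16}3c_2(0)+4\int_0^\infty c_0(2+c_0)c_1\,du .
\end{equation}
Equation (\ref{Z}) at $r=\infty$ shows that this is $\frac{16}3c_2(\infty)$.
Since $d(c_1^2)/du=c_0(1+c_0)(2+c_0)c_1$, we can also write
\begin{equation}
\label{K}
K=\frac{16}3c_2(0)-4c_1(0)^2-4\int_0^\infty c_0^2\,(2+c_0)\,c_1\,du .
\end{equation}

Next we apply (\ref{claim}) to one fixed solution, with $s_n=1$, $k=K$ and
arbitrary $T_n\to\infty$. On bounded sets of $r$ we obtain
\begin{equation}
\label{loc}
\tau^4\phi\to Kr^2,\qquad\tau^4\phi'\to2Kr,\qquad\tau^4Z\to6K .
\end{equation}
For large $r$, (\ref{rep}) and (\ref{nf}) give $v^4Z=6K+o(1)+O(r^{-1/2})$.
Together with (\ref{loc}), this shows that $v^4Z\to6K$ uniformly on $r\ge R$.
The function $\Phi=r^2/(\tau^2v^2)$, with $v=\tau+2r$, satisfies
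\[
r^2\Phi'=\frac{2r^3}{\tau v^3},\qquad\frac{(r^2\Phi')'}{r^2}=\frac6{v^4}.
\]
For large $\tau$, both $\Phi$ and $r^2\Phi'$ are bounded below by
$c\tau^{-4}$. We integrate $Z=(6K+o(1))v^{-4}$ twice from $r=R$, and use
(\ref{loc}) at $r=R$ and in the inner region. The result is
\begin{equation}
\label{tail}
\phi=[K+o(1)]\,\Phi,\qquad\phi'=[K+o(1)]\,\Phi',
\end{equation}
uniformly for $r\ge2M$. This proves (\ref{main}) for all data satisfying
(\ref{hyp}).

(1) {\it Tail at timelike infinity}. At fixed $r>2M_f$, the Schwarzschild time
of the final black hole is $t=\tau+O(1)$. Therefore
\begin{equation}
\label{t1}
w-1=[K+o(1)]\,r^2\,t^{-4}.
\end{equation}

(2) {\it Tail at null infinity}. Letting $r\to\infty$ in (\ref{tail}) gives
\begin{equation}
\label{t2}
w-1=\tfrac14[K+o(1)]\,u^{-2}.
\end{equation}
We can also find the tail of the Bondi mass. Insert (\ref{tail}) into
$M_B-\mu=\int m'dr$ and rescale $r$ by $\tau$. We have
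$\int_0^\infty(\Phi'^2+2\Phi^2/r^2)dr=(\frac1{60}+\frac1{12})\tau^{-5}$, while
$\dot\mu=O(\tau^{-8})$. Hence
\begin{equation}
\label{bondi}
M_B(u)-M_f=\tfrac1{10}[K^2+o(1)]\,u^{-5}.
\end{equation}

(3) {\it Tail along the event horizon}. Outgoing rays in the inner region obey
$dr/d\tau=f/2$. Those that reach $R$ escape, while the ray from $(0,2M)$ does
not. The event horizon is the limit of the escaping rays, so it lies in
$2M\le r\le R$ for all $\tau$. Since $f\to N_f$ uniformly, a ray which stays in
this interval must tend to $r=2M_f$. There $\tau$ is an advanced time, and so
is $v$ up to a bounded term. Thus
\begin{equation}
\label{t3}
w-1=4M_f^2\,[K+o(1)]\,v^{-4}.
\end{equation}

It remains to show that $K$ is generically nonzero. Consider data which
converge in $C^1$, as functions of $1/r$, with $\|\phi(0)\|$ bounded. By
(\ref{gron}), differences of the solutions obey linear transport equations with
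bounded coefficients on bounded time intervals. Hence $c_0$, $c_1$ and $\delta$
converge on such intervals, and by (\ref{cb}) the integral in (\ref{K0})
converges. In particular $K$ is continuous in the norm $\|\cdot\|$.

Now add $\zeta[1-\chi(r/L)]/r^2$ to given data. This perturbation has norm
$O(\zeta)$ uniformly in large $L$, and it tends to zero in $C^1$ as
$L\to\infty$. It shifts $c_2(0)$ by $\zeta$, so in this limit it shifts $K$ by
$16\zeta/3$. Therefore {\it $K\ne0$ on an open and dense subset of the data
satisfying} (\ref{hyp}).

This argument uses data extending to infinity. If $\phi(0,r)$ has compact
support, only the integral in (\ref{K}) survives, and a separate argument is
needed. Let $\phi(0,r)=sg(r)$ with $s\to0$. By (\ref{gron}) and Gronwall's
inequality, $\phi/s$ converges in $C^1$ on bounded time intervals to the
solution of (\ref{lin}) with $M_f=M$ and data $g$. This linear solution
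inherits (\ref{pt}), (\ref{sharp}) and (\ref{cb}), with constants depending
only on $M$, because we may take $\Lambda=1$. Dominated convergence in
(\ref{K}) gives
\begin{equation}
\label{K3}
K=s^3K_3[g]+o(s^3),\qquad K_3[g]=-8\int_0^\infty c_0^2\,c_1\,du ,
\end{equation}
where $c_0=dc_1/du$ and $c_1$ now refer to the linear solution. Thus $K_3$ is
a continuous cubic form in $g$.

To see that $K_3$ is not identically zero, take a smooth function
$\beta(x)\ge0$, $\beta\not\equiv0$, with compact support in $x>0$. For large
$L$ put
\[
g_L(r)=\Big(\frac{\beta_x}2-\frac\beta x\Big)\Big|_{x=r/L}.
\]
These data have $Z(0,r)=\beta_{xxx}(r/L)/(2L^2)$, $\|g_L\|=O(L^2)$,
$E(0)=O(1/L)$ and $E_2(0)=O(L)$. The linear solution obeys (\ref{rep}) with
$\Theta=1$ and $G=-12M/r$. By (\ref{pt}), the integral term there is
$O(L^2v^{-4}r^{-1/2})$. We insert (\ref{rep}) into the identities
\[
c_1=-\psi(R)-\int_R^\infty r^2Z\,dr,\qquad
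c_0=\phi(R)+\frac{\psi(R)}R+\int_R^\infty rZ\,dr
\]
at time $\tau=2Ly$, with $y>0$ fixed. The terms at $R$ are $O(L^{-2})$. The
integral term of (\ref{rep}) contributes $O(L^{-1/2})$ to $c_1/L$ and to $c_0$.
In the initial term, $r_*=r+Ly+O(\ln L)$ by (\ref{ray}). So, as $L\to\infty$,
\begin{align*}
\frac{c_1}L&\to-\frac12\int_0^\infty x^2\beta_{xxx}(x+y)\,dx=\beta(y),\\
c_0&\to\frac12\int_0^\infty x\,\beta_{xxx}(x+y)\,dx=\frac12\beta_x(y).
\end{align*}
By (\ref{sob}) with $\ell=L$ and by (\ref{cb}), $|c_0|\le C\min(1,y^{-2})$
uniformly in $L$. Consequently $c_1/L$ is bounded, and dominated convergence
yields
\begin{equation}
L^{-2}K_3[g_L]\to-4\int_0^\infty\beta\,\beta_x^2\,dx<0 .
\end{equation}
A nonzero cubic form cannot vanish on an open set. Therefore, {\it for an open
and dense set of compactly supported profiles $g$, the data $sg$ have $K\ne0$
for all sufficiently small $s\ne0$}.

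We add three remarks. First, (\ref{K3}) has no term linear in $s$. This is why
the linearized analysis of \cite{CW} finds tails that are smaller by one power
of time. Second, the mass does not appear in (\ref{K}). The gravitational terms
in (\ref{G}) vanish at null infinity, so gravity affects $K$ only through the
radiation field. The cubic term (\ref{K3}) has the same form, including the
coefficient $-8$, as the flat-space result of \cite{BCR}. Equation (\ref{K})
extends it to all orders and to a dynamical black hole, and $\Phi$ is the
profile anticipated in \cite{BK}. Third, some restriction like (\ref{hyp}) is
necessary, since the colored black holes \cite{Bizon} are static and have
$w\not\equiv\pm1$.

\section{Late-time behavior in the Reissner-Nordstr\"om background}

The other background considered in \cite{CW} has $w=0$ and $N=1-2m/r+1/r^2$.
We take it to be nonextremal, $m>1$. At linear order the metric perturbations
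decouple from $w$. In the static time $t$ and the tortoise coordinate $x$,
\begin{equation}
\label{rn}
\partial_t^2w+{\cal L}w=0,\qquad{\cal L}=-\partial_x^2-\frac N{r^2}.
\end{equation}
The potential vanishes at both ends, so the essential spectrum of ${\cal L}$ is
$[0,\infty)$. As $x\to+\infty$ we have $x^2N/r^2\to1>\frac14$. By Kneser's
oscillation criterion there are infinitely many eigenvalues $-\lambda_n^2$,
with $\lambda_n\downarrow0$. This instability is well known
\cite{BFM,Rinne,Hod}. The question here is whether localized data can avoid it
and display a power-law tail.

Let the data be smooth, with compact support contained in $x<x_0$. Let
$Y(x,\lambda)$ be the solution of $({\cal L}+\lambda^2)Y=0$ defined by
\[
Y(x,\lambda)=e^{\lambda x}-\int_{-\infty}^x
\frac{\sinh\lambda(x-\bar x)}\lambda\,\frac N{r^2}(\bar x)\,
Y(\bar x,\lambda)\,d\bar x .
\]
Near the horizon $N=O(e^{2\kappa x})$, where $\kappa>0$ is the surface gravity.
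The Volterra series therefore converges and is analytic for
${\rm Re}\,\lambda>-\kappa$. The same is true of
\begin{equation}
J(\lambda)=\int[\partial_tw(0,x)+\lambda w(0,x)]\,Y(x,\lambda)\,dx .
\end{equation}
The eigenfunctions of ${\cal L}$ are $Y_n=Y(\cdot,\lambda_n)$, and the growing
part of the $n$th mode of $w$ is
\begin{equation}
\label{mode}
\frac{J(\lambda_n)}{2\lambda_n\int Y_n^2dx}\,e^{\lambda_nt}\,Y_n(x).
\end{equation}
The $\lambda_n$ accumulate at an interior point of the domain of analyticity of
$J$. This leaves two cases.

(1) {\it $J$ is not identically zero}. Then $J(\lambda_n)\ne0$ for all but
finitely many $n$, so infinitely many unstable modes are excited. Take the
largest $\lambda_n$ with $J(\lambda_n)\ne0$. By the spectral theorem, $w$ equals
(\ref{mode}) up to an error $o(e^{\lambda_nt})$ in $H^1$, and hence uniformly in
$x$.

(2) {\it $J$ is identically zero}. For large $\lambda$ the Laplace transform of
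$w$ is $({\cal L}+\lambda^2)^{-1}(\partial_tw+\lambda w)|_{t=0}$. By the Green's
function formula it is a multiple of $J(\lambda)$ at every $x\ge x_0$. Thus
$w=0$ for $x\ge x_0$, $t\ge0$. Uniqueness for (\ref{rn}), with the roles of $t$
and $x$ exchanged, then gives $w=0$ for $t\ge0$, $t+x\ge x_0$.

In neither case does the field decay as a power of time. The branch-cut
contribution studied in \cite{CW} never gives the late-time behavior of a
compactly supported perturbation.

\section{Conclusions}

We have studied the full spherically symmetric, purely magnetic
Einstein-Yang-Mills system, for characteristic data that are smooth at null
infinity and have small energy outside a marginally trapped sphere. The
exterior exists globally and converges to a Schwarzschild spacetime. The YM
field obeys the single asymptotic formula (\ref{main}), which contains the tails
(\ref{t1}), (\ref{t2}) and (\ref{t3}), and the Bondi mass obeys (\ref{bondi}).
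All of them are governed by one constant, given exactly by (\ref{K}). It is
nonzero for an open and dense set of data, and for generic weak data of compact
support. The generic exponents are thus $4$, $2$ and $4$, in place of the values
$5$, $3$ and $5$ of the linearized theory.

On the nonextremal Reissner-Nordstr\"om background our result concerns the
linearized equation. There a compactly supported perturbation either excites
infinitely many growing modes or disappears after a finite advanced time.

The nonlinear result applies to any collapse, however strong initially, from the
moment it admits a slice of the kind described in Sec.~II. We have not
determined which data of large energy reach such a slice, nor the leading tail
of the exceptional solutions with $K=0$.

\end{document}
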